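\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\M}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Real projective structures and hyper-K\"ahler metrics]{A short construction of the hyper-K\"ahler manifolds of real projective structures}
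\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of S.~Heller, each real projective structure on a compact Riemann surface of genus $g\geq2$ determines a hyper-K\"ahler manifold of real sections of the Deligne--Hitchin moduli space, and these sections solve the self-duality equations off a system of closed curves. We give a simpler proof. One evaluation of the twisted symplectic form yields both the normal bundle and the positivity of the metric. The singular solutions come from factorising a loop close to the identity, and their singular curves are the zero sets of smooth real functions.
\end{abstract}

\maketitle

\section{Introduction}

A hyper-K\"ahler manifold is encoded in its twistor space. Its points are real holomorphic sections of a fibration over $\C P^1$, and its metric is read off from a twisted symplectic form along the fibres \cite{HKLR}. The same construction gives a metric, possibly indefinite, near any real section whose normal bundle is a sum of copies of $\cO(1)$. For Hitchin's self-duality equations \cite{Hi}, the relevant twistor space is the Deligne--Hitchin moduli space \cite{Si97}.

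Simpson asked whether every real section of this space comes from a solution of the equations. Counterexamples were found in \cite{BHR,HH}. Heller \cite{He} then attached a real section $s_P$ to every projective structure $P$ with monodromy in $\mathrm P\SU(1,1)$, for instance to those obtained by grafting \cite{Go}. He proved that the real sections near $s_P$ form a hyper-K\"ahler manifold and correspond to solutions which are singular along curves. The sections $s_P$ reappear in \cite{BBHR}, and further singular solutions are constructed in \cite{HSW}. We know of no proof of the theorem other than the original one.

The purpose of this paper is to give a simpler proof; the statement is Theorem \ref{MT}. There are two changes.

The first concerns the normal bundle $\cN$ of $s_P$. In \cite{He} it is determined over $\C^*$ by a transversality lemma in de Rham cohomology, and at $0$ and $\infty$ by describing all Higgs fields on the oper bundle and using Riemann--Roch and Serre duality. Positivity is checked afterwards. We use instead that the symplectic pairing of two sections of $\cN(-1)$ is constant on $\C P^1$. The integral which shows that the metric is positive then also shows that $6g-6$ explicit sections trivialise $\cN(-1)$.

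The second concerns the singular solutions. In \cite{He} they are obtained from the sign of a real section, the theory of Willmore surfaces, and the transversality of a family of loops to the first small Birkhoff cell. We undo the gauge transformation $\diag(1,\lambda)$ used to define $s_P$, and do so for all nearby sections at once. The loop expressing reality is then close to the identity on the whole surface, including the singular curves, and the inverse function theorem factorises it. This produces a line subbundle, and the singular set is the locus where that line is null for a fixed indefinite hermitian form.

The section $s_P$, the normal fields built from quadratic differentials and the definiteness of the integral \eqref{eq:norm} are taken from \cite{He}; we prove what we need about them. The transversality of opers and real connections goes back to Faltings \cite{Fa}, and \cite{DW} derives it in every rank from a definite hermitian form. The use of $\diag(1,\lambda)$ to pass between definite and indefinite reality conditions comes from \cite{BHR,HH}. In \cite{HSW} the signature is changed along an eigenline of the Higgs field, with singularities where this line is null. Our argument uses the same change of signature but needs no eigenline. The idea of moving loops from a small cell to the big cell by a fixed loop appears in \cite{BRS}. Apart from classical facts, we rely only on the construction of the moduli space and on the twistor construction, both recalled in Section \ref{sec:back}.

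\section{Background}\label{sec:back}

Throughout, $\Sigma$ is a compact connected Riemann surface of genus $g\geq2$ with canonical bundle $K$, and $V\to\Sigma$ is a smooth complex vector bundle of rank $2$ with a determinant form $\det$. All connections preserve $\det$. Gauge transformations act from the right, $\nabla.B=B^{-1}\circ\nabla\circ B$, and have determinant $1$ unless they are given explicitly.

\subsection{The Deligne--Hitchin moduli space}
References for this subsection are \cite{Si97} and \cite{BBHR}.

A $\lambda$-connection is a triple $(\lambda,\bar\partial,D)$, where $\lambda\in\C$, $\bar\partial$ is a holomorphic structure on $V$, and $D$ is a holomorphic operator of type $(1,0)$ with $D(\chi v)=\lambda\,\partial\chi\otimes v+\chi Dv$. We require it to be trivial on $\Lambda^2V$. It is stable if all invariant holomorphic line subbundles have negative degree. This is an open condition. The gauge classes of stable $\lambda$-connections form a complex manifold $\M_{Hod}$, on which $\C^*$ acts through
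\[t\cdot(\lambda,\bar\partial,D)=(t\lambda,\bar\partial,tD).\]
Passing to $\bar\partial+\lambda^{-1}D$ identifies the part over $\C^*$ with $\C^*\times\M_{dR}$, where $\M_{dR}$ is the moduli space of irreducible flat connections. The space $\M_{DH}$ is obtained by gluing $\M_{Hod}(\Sigma)$ to $\M_{Hod}(\bar\Sigma)$ by $(\lambda,[\nabla])\mapsto(\lambda^{-1},[\nabla])$. Its projection to $\C P^1$ is a submersion with fibres of dimension $6g-6$. Tangent vectors to $\M_{dR}$ at $[\nabla]$ are represented by $d^\nabla$-closed trace-free $1$-forms.

\subsubsection{Lifts}
Stable $\lambda$-connections form a holomorphic principal bundle over $\M_{Hod}$ for the gauge group modulo $\pm\Id$. We use this standard fact in the following form; see \cite[Theorem 4.7]{Si94} and \cite[\S4]{Si97} for the algebraic version.
\begin{enumerate}
\item[(L1)] Every point of $\M_{Hod}$ has a neighbourhood $O$ with a holomorphic family $\sigma(x)$, $x\in O$, of $\lambda$-connections such that $[\sigma(x)]=x$.
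\item[(L2)] Two pointwise gauge equivalent families of stable $\lambda$-connections are related, locally in the parameters, by a family of gauge transformations. It is unique up to sign, and is smooth or holomorphic in those parameters in which the two families are.
\end{enumerate}
In (L2), the dependence on parameters holds because the intertwiners form the kernel, of constant dimension one, of an overdetermined elliptic operator.

\begin{definition}
A holomorphic family $\cF(\lambda)$, $0<|\lambda|<R$, of flat connections over an open subset of $\Sigma$ is \emph{regular} if
\[\cF(\lambda)=\lambda^{-1}\Phi+\nabla^0+O(\lambda)\]
with $\Phi$ of type $(1,0)$.
\end{definition}
Regular families are the same as holomorphic families of $\lambda$-connections on the whole disc $|\lambda|<R$. Regularity is preserved by gauge transformations which are holomorphic on this disc. A regular family over $\Sigma$ which represents a section of $\M_{DH}$ on the disc is called a \emph{lift} of the section.

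The \emph{twist} of a smooth splitting $V=L\oplus L'$ is $k(\lambda)=\diag(1,\lambda)$. It satisfies
\begin{equation}\label{eq:twist}
k^{-1}\begin{pmatrix}a&b\\c&d\end{pmatrix}k=\begin{pmatrix}a&\lambda b\\ \lambda^{-1}c&d\end{pmatrix}.
\end{equation}
For $\lambda\neq0$ it acts on connections as $\lambda^{-1/2}k$ does, so it does not change classes in $\M_{dR}$.

\subsubsection{The real structure}
The map $\tau(\lambda,[\nabla])=(-1/\bar\lambda,[\overline\nabla])$ extends to an antiholomorphic involution of $\M_{DH}$. A holomorphic section $s$ is \emph{real} if $\tau(s(\lambda))=s(-1/\bar\lambda)$.

Let $h$ be a hermitian form on $V$ of determinant $\pm1$. We write $a^\#$ for the $h$-adjoint of an endomorphism-valued form, and define the connection $\nabla^\#$ by $d\,h(v,w)=h(\nabla v,w)+h(v,\nabla^\#w)$. Then $(\nabla+a)^\#=\nabla^\#-a^\#$. The form $h$ identifies $\nabla^\#$ with the dual of $\overline\nabla$, and $\det$ identifies every connection with its dual. Hence
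\begin{equation}\label{eq:tau}
\tau(\lambda,[\nabla])=(-1/\bar\lambda,[\nabla^\#]),
\end{equation}
whatever the signature of $h$. For a family $F$ of endomorphisms, forms or connections put
\[F^\star(\lambda)=F(-1/\bar\lambda)^\#.\]
This involution reverses products, and
\begin{equation}\label{eq:star}
(\cF.B)^\star=\cF^\star.(B^\star)^{-1}.
\end{equation}

Suppose that $h$ is positive definite, and that $\cF$ is regular with $R>1$ and $\cF^\star=\cF$. Comparing Laurent coefficients gives
\begin{equation}\label{eq:SD}
\cF(\lambda)=\lambda^{-1}\Phi+\nabla^0+\lambda\Phi^*,
\end{equation}
where $\nabla^0$ is unitary and $\Phi^*$ is the adjoint of $\Phi$. Flatness of this family is equivalent to the self-duality equations
\[F^{\nabla^0}+[\Phi\wedge\Phi^*]=0,\qquad \bar\partial^{\nabla^0}\Phi=0.\]
A real section \emph{gives rise to a solution} on an open set $\Omega\subset\Sigma$ if, over $\Omega$, a lift is brought into the form \eqref{eq:SD} by a gauge transformation which is holomorphic on a disc of radius $R>1$.

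\subsubsection{The twistor construction}
The fibres of $\M_{DH}$ carry a holomorphic symplectic form $\omega$ with values in $\cO(2)=\cO(2\cdot\infty)$, compatible with $\tau$. Over $\C^*$ it is
\begin{equation}\label{eq:omega}
\omega(a,b)=i\lambda\int_\Sigma\tr(a\wedge b).
\end{equation}
The normal bundle $\cN$ of a section is the pull-back of the vertical tangent bundle. We regard the sections of $\cN(-1)$ as the sections of $\cN$ which vanish at $\infty$. Thus $\omega$ is a holomorphic $\C$-valued form on $\cN(-1)$. Along a real section, $\tau$ acts on normal fields by $(\tau X)(\lambda)=d\tau(X(-1/\bar\lambda))$.

The following is the general twistor construction \cite[Theorem 3.3]{HKLR}, which includes an application of Kodaira's deformation theorem \cite{Ko}, stated for $\M_{DH}$. See also \cite[\S2]{BBHR}.

\begin{theorem}\label{thm:HKLR}
Let $s$ be a real section for which $\cN(-1)$ is trivial. Then the real sections near $s$ form a smooth family, parametrised by a manifold of real dimension $12g-12$, on which $\omega$ induces a pseudo-hyper-K\"ahler metric. The tangent vectors at $s$ are the fields $X+\tau X$ with $X\in H^0(\cN(-1))$, and the quadratic form of the metric is
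\begin{equation}\label{eq:metric}
X+\tau X\longmapsto 2\,\omega(X,\lambda^{-1}\tau X).
\end{equation}
\end{theorem}
The sign in \eqref{eq:omega} is the one which gives Hitchin's metric on twistor lines. There $X=\lambda^{-1}\phi+\alpha$, with $\phi$ of type $(1,0)$ and $\alpha$ of type $(0,1)$, and \eqref{eq:metric} equals $2i\int_\Sigma\tr(\phi\wedge\phi^*+\alpha^*\wedge\alpha)$.

\subsection{Real projective structures}\label{sec:proj}
A \emph{real projective structure} $P$ on $\Sigma$ is given by a local biholomorphism $f\colon\tilde\Sigma\to\C P^1$ from the universal cover which is equivariant for a representation of $\pi_1(\Sigma)$ in $\mathrm P\SU(1,1)$. The equation $|f|=1$ defines a finite union $\Gamma_P\subset\Sigma$ of disjoint smooth simple closed curves. These are the singular curves of the metric
\begin{equation}\label{eq:hyp}
\frac{4|df|^2}{(1-|f|^2)^2}
\end{equation}
of curvature $-1$ associated to $P$.

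The monodromy of a projective structure lifts to $\SL(2,\C)$ (see \cite{GKM}), hence here to $\SU(1,1)$. We fix a lift. From now on $(V,\nabla)$ is the associated flat bundle, and $h$ is the parallel form with $h(v,v)=|v_2|^2-|v_1|^2$. Thus $\nabla^\#=\nabla$. For local formulas we use a parallel $\SU(1,1)$-frame in which $f$ is finite.

The map $f$ defines a holomorphic line subbundle $S\subset V$, spanned locally by $e=(f,1)^T$, and
\begin{equation}\label{eq:e}
h(e,e)=1-|f|^2,\qquad \det(e,\nabla e)=-df.
\end{equation}
By the second equation, $\nabla$ induces an isomorphism $\varphi\colon S\to K\otimes V/S$. So $S^2\cong K$ and $\deg V/S=1-g$. The space
\[\cQ=H^0(\Sigma,K\otimes\Hom(V/S,S))\cong H^0(\Sigma,K^2)\]
has dimension $3g-3$. We view its elements as endomorphism-valued $(1,0)$-forms. Locally
\[q=\hat q\begin{pmatrix}-f&f^2\\-1&f\end{pmatrix}df,\qquad
q^\#=\overline{\hat q}\begin{pmatrix}-\bar f&1\\-\bar f^2&\bar f\end{pmatrix}d\bar f\]
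with $\hat q$ holomorphic. Both forms are closed. The product of the two matrices has trace $-(1-|f|^2)^2$, so for $q\neq0$
\begin{equation}\label{eq:norm}
\|q\|^2:=-i\int_\Sigma\tr(q\wedge q^\#)=\int_\Sigma(1-|f|^2)^2\,|\hat q|^2\;i\,df\wedge d\bar f>0.
\end{equation}

\section{Real sections near a real projective structure}\label{sec:sections}

We first recall the section $s_P$ of \cite{He}. We then study the real sections close to it, and finally its normal bundle.

\subsection{Construction of the section}
Choose a smooth complement $S'$ of $S$, and let $k_0$ be the twist of $V=S\oplus S'$.

\begin{lemma}\label{lem:sP}
The map $s_P(\lambda)=(\lambda,[\nabla])$, $\lambda\in\C^*$, extends to a real section of $\M_{DH}$, and $\nabla.k_0$ is a lift of it.
\end{lemma}
\begin{proof}
A parallel line subbundle has degree $0$, so it would project to zero in $V/S$ and be equal to $S$. As $\varphi\neq0$, the connection $\nabla$ is irreducible. The lower left entry of $\nabla$ is the $(1,0)$-form $\varphi$. By \eqref{eq:twist}, $\nabla.k_0$ is therefore regular, and its Higgs bundle at $\lambda=0$ is $(S\oplus V/S,\varphi)$. This is stable, since its only invariant line subbundle is $V/S$. Hence $s_P$ extends to $0$. It is real over $\C^*$ by \eqref{eq:tau}, so it also extends to $\infty$.
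\end{proof}

\subsection{Nearby real sections and singular solutions}
Let $s_u$ be a smooth family of real sections with $s_0=s_P$, where $u$ ranges over a ball $U$ centred at $0\in\R^m$. We shrink $U$ when necessary. The next lemma gives a normal form for $s_u$ which is smooth on all of $\Sigma$.

\begin{lemma}\label{lem:normalform}
There are holomorphic families $\cD_u(\lambda)$, $0<|\lambda|<2$, of flat connections representing $s_u$, and line subbundles $L_u\subset V$, both smooth in $u$, such that:
\begin{enumerate}
\item[(i)] $\cD_0=\nabla$ and $L_0=S$;
\item[(ii)] $\cD_u^\star=\cD_u$;
\item[(iii)] if $k$ is the twist of any splitting $V=L_u\oplus L'$ over an open subset of $\Sigma$, then $\cD_u.k$ differs there from a lift of $s_u$ by a gauge transformation holomorphic on $|\lambda|<2$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Lifting.} Take $O$ and $\sigma$ as in (L1) at the point $s_P(0)$. Since $t\cdot s_P(\lambda)=s_P(t\lambda)$, there is a $t>0$ such that $t\cdot s_u(\lambda)\in O$ for $|\lambda|\leq3$ and small $u$. Then $t^{-1}\cdot\sigma(t\cdot s_u(\lambda))$ defines a lift $\cF_u$ of $s_u$ on the disc $|\lambda|<3$. The disc is simply connected, so by (L2) a holomorphic gauge transformation takes $\cF_0$ to $\nabla.k_0$. Applying it to every $\cF_u$, we may assume $\cF_0=\nabla.k_0$. Put
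\[\cE_u=\cF_u.k_0^{-1},\qquad\text{so that}\qquad\cE_0=\nabla.\]

\emph{Reality.} On the annulus $A=\{1/3<|\lambda|<3\}$, the reality of $s_u$ and \eqref{eq:tau} give gauge transformations $G_u(\lambda)$ with
\[\cE_u=\cE_u^\star.G_u.\]
By (L2) the two choices of $G_u(\lambda)$ form a double cover of $U\times A$. It has the section $\Id$ over $\{0\}\times A$, and is therefore trivial. So we can take $G_u$ smooth in $u$ and holomorphic on $A$, with $G_0=\Id$. By \eqref{eq:star}, $G_u^\star$ satisfies the same equation as $G_u$. Hence $G_u^\star=\pm G_u$, and the sign is $+$ by continuity.

\emph{Factorisation.} We claim that
\begin{equation}\label{eq:fact}
G_u=B_u^\star B_u,\qquad B_0=\Id,
\end{equation}
for gauge transformations $B_u$ which are smooth in $u$ and holomorphic on $|\lambda|<2$. For $p\in\Sigma$, consider the Banach algebra of series $a=\sum_{j\in\mathbb Z}a_j\lambda^j$ with $a_j\in\operatorname{End}(V_p)$ and $\sum2^{|j|}|a_j|<\infty$. Let $\mathfrak a$ be its real subspace of trace-free series with $a^\star=a$. Let $\mathfrak b$ be the real subspace of trace-free series $b=\sum_{j\geq0}b_j\lambda^j$ with $b_0^\#=b_0$. The map
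\[\mathfrak b\to\mathfrak a,\qquad b\mapsto\log\bigl(\exp(b^\star)\exp(b)\bigr)\]
is defined and smooth near $0$. Its derivative at $0$ is $b\mapsto b+b^\star$, which has the bounded inverse $a\mapsto\frac12a_0+\sum_{j>0}a_j\lambda^j$. So the map has a smooth local inverse. No frame is involved in its definition, and in local $\SU(1,1)$-frames it does not depend on $p$. As $\Sigma$ is compact, $G_u$ is uniformly close to $\Id$ for small $u$. We apply the inverse to $\log G_u$ at each $p$ and exponentiate the result. This gives \eqref{eq:fact}.

\emph{Conclusion.} Set
\[\cD_u=\cE_u.B_u^{-1},\qquad L_u=B_u(0)S.\]
Then (i) is clear, and $\cD_u^\star=\cE_u^\star.B_u^\star=\cE_u.(G_u^{-1}B_u^\star)=\cD_u$ is (ii). For (iii), write $B_u$ as a matrix from $S\oplus S'$ to $L_u\oplus L'$. Its lower left entry vanishes at $\lambda=0$ by the definition of $L_u$. By \eqref{eq:twist},
\[C=k^{-1}B_uk_0\]
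is holomorphic on $|\lambda|<2$. It has determinant $1$, and $\cD_u.k=\cF_u.C^{-1}$.
\end{proof}

\begin{proposition}\label{prop:sing}
Let $\Gamma_u\subset\Sigma$ be the set of points at which $L_u$ is null for $h$. For small $u$, the set $\Gamma_u$ is a compact smooth $1$-manifold isotopic to $\Gamma_P$, and $s_u$ gives rise to a solution of the self-duality equations on $\Sigma\setminus\Gamma_u$. The norm of its Higgs field tends to infinity at every point of $\Gamma_u$.
\end{proposition}
\begin{proof}
Fix a positive definite hermitian metric $h_0$ on $V$. For a local frame $\ell$ of $L_u$, the quotient $\nu_u=h(\ell,\ell)/h_0(\ell,\ell)$ does not depend on $\ell$. It is a real function on $\Sigma$, jointly smooth with respect to $u$, whose zero set is $\Gamma_u$. By \eqref{eq:e}, $\nu_0$ is locally a positive multiple of $1-|f|^2$. As $df\neq0$, zero is a regular value of $\nu_0$. Since $\Sigma$ is compact, it remains a regular value of $\nu_u$ for small $u$, and the zero sets are isotopic to $\Gamma_0=\Gamma_P$.

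Off $\Gamma_u$ we have the $h$-orthogonal splitting $V=L_u\oplus L_u^\perp$. Let $k$ be its twist and let $\varepsilon=\diag(1,-1)$. Then $k^\star=\diag(1,-\lambda^{-1})=(k\varepsilon)^{-1}$, so \eqref{eq:star} and (ii) give
\begin{equation}\label{eq:flip}
(\cD_u.k)^\star.\varepsilon=\cD_u.k.
\end{equation}
For a suitable locally constant sign, $h_+=\pm h(\varepsilon\,\cdot,\cdot)$ is positive definite of determinant $1$. Replacing $h$ by $h_+$ changes the adjoint of a connection by the gauge transformation $\varepsilon$. Thus \eqref{eq:flip} says that $\cD_u.k$ is fixed by the involution $\star$ of $h_+$. It is regular by (iii). Hence it has the form \eqref{eq:SD}, and $s_u$ gives rise to a solution $(\nabla^0,\Phi)$ on $\Sigma\setminus\Gamma_u$.

Finally, let $\nabla_u$ be the constant Laurent coefficient of $\cD_u$. It is a smooth connection on all of $\Sigma$. Taking residues in $\det(\ell,(\cD_u.k)\ell)=\lambda^{-1}\det(\ell,\cD_u\ell)$ gives $\det(\ell,\Phi\ell)=\det(\ell,\nabla_u\ell)$. Since $h_+(\ell,\ell)=|h(\ell,\ell)|$, it follows that
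\begin{equation}\label{eq:blowup}
|\Phi|_{h_+}\geq\frac{|\det(\ell,\nabla_u\ell)|}{|h(\ell,\ell)|}.
\end{equation}
By \eqref{eq:e} the numerator has no zeros for $u=0$, and hence none for small $u$. The denominator vanishes on $\Gamma_u$.
\end{proof}

\begin{remark}
These are the solutions considered in \cite{He}. Indeed, the loop which takes $\cF_u^\star$ to the lift $\cF_u$ is $k_0^\star G_uk_0=C^\star\varepsilon C$, and the right-hand side is its Birkhoff factorisation off $\Gamma_u$. For $u=0$ only the lower left entry of $\Phi$ is nonzero. Then \eqref{eq:blowup} is an equality, and $4|\Phi|^2_{h_+}$ is the metric \eqref{eq:hyp}.
\end{remark}

\subsection{The normal bundle}
Let $\cN$ be the normal bundle of $s_P$. For $q,r\in\cQ$, the closed forms
\[X_{q,r}(\lambda)=\lambda^{-2}q+\lambda\,r^\#\]
define a holomorphic section of $\cN$ over $\C^*$, which depends complex linearly on $(q,r^\#)$.

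\begin{proposition}\label{prop:normal}
The fields $X_{q,r}$ extend to holomorphic sections of $\cN(-1)$ and trivialise this bundle. Moreover,
\begin{equation}\label{eq:key}
\omega(X_{q,r},\lambda^{-1}\tau X_{q,r})=\|q\|^2+\|r\|^2.
\end{equation}
\end{proposition}
\begin{proof}
The forms $q$ and $r^\#$ are closed and of pure type, so $\nabla+t\lambda^{-2}q$ and $\nabla+t\lambda r^\#$ are flat for all $t\in\C$. Gauging by $k_0$ turns them into
\[\nabla.k_0+t\lambda^{-1}q\qquad\text{and}\qquad\nabla.k_0+t\lambda\,k_0^{-1}r^\#k_0.\]
By \eqref{eq:twist} both families are regular, and they are stable for $(t,\lambda)$ near $(0,0)$. Differentiating at $t=0$ and adding, we see that $X_{q,r}$ is holomorphic at $\lambda=0$. By \eqref{eq:tau},
\[\tau X_{q,r}=-X_{q,r}^\star=\lambda^{-1}r-\lambda^2q^\#=\lambda X_{r,-q}.\]
The right-hand side is holomorphic at $0$ and vanishes there. So $X_{q,r}$ is holomorphic at $\infty$ and vanishes there. It is thus a section of $\cN(-1)$.

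The wedge product of two $1$-forms of the same type is zero. Over $\C^*$ we therefore obtain from \eqref{eq:omega} and \eqref{eq:norm}
\[\omega(X_{q,r},X_{r,-q})=i\int_\Sigma\tr(-q\wedge q^\#+r^\#\wedge r)=\|q\|^2+\|r\|^2,\]
which is \eqref{eq:key}. The left-hand side is the pairing of two holomorphic sections of $\cN(-1)$, so the identity holds at $0$ and $\infty$ as well. If $(q,r)\neq0$, the right-hand side is positive, and $X_{q,r}$ has no zero as a section of $\cN(-1)$. Hence $(q,r^\#)\mapsto X_{q,r}(\lambda)$ is injective for every $\lambda\in\C P^1$. Its source and target both have dimension $6g-6$, so it is an isomorphism.
\end{proof}

\section{The hyper-K\"ahler manifolds}

Heller's theorem follows by combining the two propositions.

\begin{theorem}[Heller \cite{He}]\label{MT}
Let $P$ be a real projective structure on a compact Riemann surface $\Sigma$ of genus $g\geq2$. The real holomorphic sections of $\M_{DH}$ near $s_P$ form a manifold $\M_P$, and the twistor construction makes it a Riemannian hyper-K\"ahler manifold of complex dimension $6g-6$.

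Each section $s$ in a suitable neighbourhood $\mathcal U\subset\M_P$ of $s_P$ gives rise to a solution of the self-duality equations on the complement of a finite union $\Gamma_s$ of disjoint smooth simple closed curves. The solution is singular at every point of $\Gamma_s$. The system $\Gamma_s$ is isotopic, and in particular homotopic, to the system $\Gamma_P$ of singular curves of the metric \eqref{eq:hyp}.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:sP} and Proposition \ref{prop:normal}, Theorem \ref{thm:HKLR} applies to $s_P$. It gives a pseudo-hyper-K\"ahler manifold $\M_P\ni s_P$ of real dimension $12g-12$, which we take to be connected. Every section of $\cN(-1)$ is some $X_{q,r}$, so by \eqref{eq:metric} and \eqref{eq:key} the metric at $s_P$ is $2\|q\|^2+2\|r\|^2$. This is positive definite, and the signature is constant on $\M_P$.

For the second part, apply Proposition \ref{prop:sing} to the family of sections parametrised by a coordinate ball of $\M_P$ centred at $s_P$.
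\end{proof}

\begin{remark}
The proof uses only the developing map and its invariant hermitian form, and no description of $P$ by grafting. Like the proof in \cite{He}, it is local around $s_P$. It does not decide the question raised there of whether different real projective structures lie in different components of the space of real sections.
\end{remark}

\end{document}
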